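# Cells and Components: Removing Confusion, with One Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruni, Melgratti and Montanari compile any finite occurrence net into a net with persistent places, by splitting it recursively into *structural branching cells* (*s-cells*). Their main theorem says that the compiled net is confusion-free, so that its choices can be drawn from independent probability distributions. We give a short, self-contained proof of this theorem, for the same construction and the same nets. It rests on one fact: an enabled s-cell is a strongly connected component of a graph on the transitions that can still occur. Two enabled s-cells are therefore equal or disjoint. The proof uses a single induction on runs, and it avoids a lemma of the original argument that fails as stated. We also describe the runs of the compiled net exactly, and obtain a corrected form of the correspondence with the branching cells of Abbes and Benveniste.

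## 1. Introduction

In a concurrent system, the alternatives to an action may depend on whether an unrelated action has already happened. This is known as *confusion*. For a standard example, take the Petri net with transitions

$$a:1\to 3,\qquad d:1\to 4,\qquad k:2\to 5,\qquad c:\{2,3\}\to 6$$

and with tokens in places $1$ and $2$. The transitions $a$ and $k$ are concurrent. Yet $k$ has to win against $c$ if it fires after $a$, and it is unopposed if it fires before $a$. When choices are random, two schedules of the same computation thus receive different probabilities.

Several responses have been studied. Varacca, Völzer and Winskel [12] develop probabilistic semantics for confusion-free event structures. Haar [9] unfolds nets by clusters, and Katoen and Peled [10] entrust choices to agents. Abbes and Benveniste (AB) [1] resolve choices in *branching cells*, which are recomputed from the future of the current configuration. Ghahremani and Bradfield [8] extend that method to a class of stable event structures, and Almutairi [2] studies confusion in probabilistic acyclic nets.

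Bruni, Melgratti and Montanari (BMM) [5] give a static solution. They translate a finite occurrence net $N$ into a net $[\![N]\!]$, whose transitions we call *rules*. A positive rule resolves a whole s-cell at once. A negative rule reads a token $\overline p$, meaning that place $p$ will stay empty, and releases the rules of the smaller cells that survive without $p$. This construction has been connected to Bayesian networks [6], and nets with persistent places have been given an event structure semantics [4]. We know of no proof of its confusion-freeness other than the original one.

### Problem statement

The main theorem of BMM [5, Theorem 3.12] states that *any two rules enabled at a reachable state of $[\![N]\!]$ have equal or disjoint presets*. A proof must deal with three features of the construction.

1. *Accumulation*: rules are never withdrawn, so a cell coexists with its subcells.
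2. *Overlap*: a cell can be split along several places in one run, and the resulting subcells need not be nested.
3. *Delay*: the token $\overline p$ may arrive long after $p$ has become impossible to mark.

The argument in [5, Appendix B] uses three inductions on runs. One simulates $[\![N]\!]$ in $N$. Another keeps positive and negative tokens apart, by an invariant with four interdependent clauses. The third compares released rules in pairs, to show that a negative token always blocks one of two colliding rules. Because of delay, this last claim is not true in general (Example 3.4).

### Overview of the approach

We measure every cell against the set $v$ of transitions of $N$ executed so far. A node is *dead* if it is in conflict with $v$, whether or not a negative token has reported this yet. Negative tokens are only placed on dead places, so splitting a cell only discards dead transitions. Hence a released cell contains every competitor of its members that is not dead. If its inputs are marked, it also contains all their pending causes. Being strongly connected, it is then a strongly connected component of the future of $v$. That graph depends on $v$ alone, so it does not matter how the cell was released.

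Futures, and the disjointness of their minimal units of choice, come from AB [1]. BMM also relate enabled rules to futures [5, Appendix C], but they use confusion-freeness to do so, whereas we argue in the opposite direction. Closing a set of transitions under competitors and producers is familiar from Valmari's stubborn sets [11].

### Contribution

We prove the main theorem of [5] from the definitions, together with safety and the absence of both symmetric and asymmetric confusion. The construction and these statements are due to BMM, and our contribution is the proof. As a supplement, we determine all runs of $[\![N]\!]$ and revisit the correspondence with AB [5, Theorem 4.5]. Its first half holds for all nets. Its second half has a counterexample with three transitions, and we prove a corrected version.

### Structure of the paper

Section 2 fixes the terminology. Section 3 recalls the encoding and states the invariant and the main theorem. Section 4 treats runs and AB's cells. Proofs are collected in the appendices. Appendix A is the entire proof of the main theorem, and it does not depend on Section 4.

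## 2. Preliminaries

### 2.1. Occurrence nets and configurations

Let $N=(P,T,F,m)$ be a finite net with places $P$, transitions $T$, flow relation $F$ and initial marking $m$. Each transition $t$ has a nonempty set ${}^\bullet t$ of inputs, which it *consumes*, and a nonempty set $t^\bullet$ of outputs, which it *produces*. We extend this notation to sets $U\subseteq T$ by union, and put

$${}^\circ U={}^\bullet U\setminus U^\bullet,\qquad U^\circ=U^\bullet\setminus{}^\bullet U .$$

The set of places with no producer is ${}^\circ N$. Causality is ${\preceq}=F^*$, and $x$ is *below* $y$ if $x\preceq y$. Two distinct transitions with a common input are *rivals*. Transitions $t,u$ are in *conflict* if there are rivals $t'\preceq t$ and $u'\preceq u$.

Throughout, $N$ is a marked *occurrence net*: $F$ is acyclic, each place has at most one producer, no transition is in conflict with itself, and $m\subseteq{}^\circ N$.

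A set $U\subseteq T$ is *executable from* $X\subseteq P$ if it contains no two rivals and ${}^\bullet U\subseteq X\cup U^\bullet$. A *configuration* is a set $v$ executable from ${}^\circ N$. Since producers are unique, $v$ is downward closed: it contains every transition below one of its members. Its marking is the set

$$M(v)=({}^\circ N\cup v^\bullet)\setminus{}^\bullet v .$$

### 2.2. Dynamic nets with persistent places

The target of the encoding combines persistent places [7] with dynamic nets [3]. A *regular* place holds finitely many tokens. A *persistent* place holds $0$ or $\infty$ tokens, so it stays marked once it is marked.

A state is a pair $(R,b)$, where $b$ is a bag of tokens and $R$ is a finite set of rules. A rule has the form $r=S\to(R',b')$, with preset ${}^\bullet r=S$. It is *enabled* at $(R,b)$ if $r\in R$ and $S\subseteq b$. Firing it leads to $(R\cup R',(b\setminus S)+b')$, and we say that it *releases* $R'$. A *run* is a finite firing sequence from the initial state.

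The *flattening* of a dynamic net has all its rules, at any depth, as ordinary transitions. Each rule $r$ gets an extra persistent input $\mathbf p_r$. This place is marked initially if $r$ is present initially, and it is an output of every rule that releases $r$. By definition, the state $(R,b)$ and the flat marking $b\cup\{\mathbf p_r\mid r\in R\}$ enable the same rules, and firing preserves this correspondence.

### 2.3. Confusion

As in [5], only regular places count for confusion. Two rules *compete* if they have a common regular input. A net has *confusion* if some reachable state enables two non-competing rules $r,r'$, and there is a rule $s$ competing with $r'$ such that either

1. $s$ is enabled and competes with $r$ (*symmetric case*), or
2. $s$ is not enabled, but is enabled after $r$ fires (*asymmetric case*).

## 3. From S-Cells to Confusion-Free Nets

### 3.1. Cells and their encoding

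We present the construction of BMM in terms of sets of transitions.

**Definition 3.1 (Cells and transactions).** Draw an arc $t\rightsquigarrow u$ when $({}^\bullet t\cup t^\bullet)\cap{}^\bullet u\neq\emptyset$. For $U\subseteq T$, the set $\mathrm{bc}(U)$ of *cells* of $U$ consists of the strongly connected components of the graph induced on $U$. A cell of $U$ is *initial* if no arc enters it from the rest of $U$.

A *transaction* of a cell $C$, written $\theta:C$, is a maximal subset of $C$ executable from ${}^\circ C$. For $p\in{}^\circ C$, the set $C\ominus p$ is obtained from $C$ by deleting every transition reachable from $p$ along an $F$-path whose transitions lie in $C$.

Rivals are joined by arcs in both directions, so *two rivals in $U$ lie in the same cell of $U$*.

**Definition 3.2 (Encoding).** The places of $P$ are regular. For each $p\in P$ add a persistent place $\overline p$. The set $\mathcal R(C)$ consists of the following *positive* and *negative* rules:

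$$
\begin{aligned}
t_{\theta,C}&={}^\circ C\to\big(\emptyset,\ \theta^\circ\cup\overline{C^\circ\setminus\theta^\circ}\big)&&\text{for }\theta:C,\\
t_{p,C}&=\{\overline p\}\to\big(\mathcal R(\mathrm{bc}(C\ominus p)),\ \overline{C^\circ\setminus(C\ominus p)^\circ}\big)&&\text{for }p\in{}^\circ C.
\end{aligned}
$$

Here $\mathcal R$ is extended to families of cells by union. We set $[\![N]\!]=(\mathcal R(\mathrm{bc}(T)),m)$.

The recursion ends because $C\ominus p$ is smaller than $C$. Note that, for $X\subseteq C$,

$$C^\circ\setminus X^\circ=C^\circ\cap(C\setminus X)^\bullet. \tag{1}$$

**Remark 3.3.** This is the net of [5, Definition 3.7]. There, s-cells are classes of mutual reachability in the graph $F$ enlarged by the reverses of its place-to-transition arcs. A two-step path from $t$ to $u$ in that graph amounts to an arc $t\rightsquigarrow u$, so the s-cells are the sets $C\cup{}^\bullet C$. Our transactions are the maximal processes of the subnet $N_C$ formed by $C$ and its adjacent places, and $C\ominus p$ is the set of transitions of BMM's subnet $N_C\ominus p$. That subnet may also have isolated places. They belong neither to its s-cells nor to $C^\circ$, so they do not affect the rules.

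**Example 3.4.** Let $m=\{1,2\}$ and take the transitions

$$
\begin{array}{llll}
a:1\to\{3,4\}, & d:1\to5, & e:3\to6, & f:4\to7,\\
g:\{2,6\}\to8, & h:\{2,7\}\to9, & c:\{2,3,4\}\to10, & k:2\to11.
\end{array}
$$

The cells of $T$ are $\{a,d\}$ and $C=\{c,e,f,g,h,k\}$. Choosing $d$ marks $\overline3$ and $\overline4$. Then $t_{3,C}$ releases the rules of $\{f\}$ and $\{h,k\}$, and $t_{4,C}$ releases those of $\{e\}$ and $\{g,k\}$. After these three firings, the marked places are $2,5,\overline3,\overline4,\overline8,\overline9,\overline{10}$.

Positive rules with presets $\{2,6\}$ and $\{2,7\}$ are now present. Lemma 3.11 of [5], on collisions between nested rules, asserts that one of $\overline2,\overline6,\overline7$ must then be marked, but none is. The collision is harmless for a different reason: $6$ and $7$ became impossible to mark as soon as $d$ was chosen.

### 3.2. Enabled cells are components of the future

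The next definition captures that reason.

**Definition 3.5 (Dead nodes, future, closed cells).** Let $v$ be a configuration. A place or transition $x$ is *dead* at $v$ if some transition $u\preceq x$ has a rival in $v$. The *future* $T^v$ is the set of transitions that are neither in $v$ nor dead at $v$. A cell $C$ is *closed* at $v$ if every rival of a member of $C$ belongs to $C$ or is dead at $v$.

Two facts follow at once.

- **(D1)** Everything above a dead node is dead. As $v$ grows, dead nodes stay dead, and hence closed cells stay closed.
- **(D2)** No place of $M(v)$ is dead, since all transitions below it lie in $v$, which contains no two rivals.

Along a run of $[\![N]\!]$ we record the set $v$ of executed transitions and the family $\mathcal A$ of *released cells*. Initially $v=\emptyset$ and $\mathcal A=\mathrm{bc}(T)$. Firing $t_{\theta,C}$ adds $\theta$ to $v$, and firing $t_{p,C}$ adds $\mathrm{bc}(C\ominus p)$ to $\mathcal A$. If a rule belongs to several released cells, we attribute its firing to any one of them. The current state is thus always of the form $(\mathcal R(\mathcal A),b)$.

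**Lemma 3.6 (Invariant).** *After any run of $[\![N]\!]$:*

1. *$v$ is a configuration, and the regular part of $b$ is a set contained in $M(v)$;*
2. *if $\overline p\in b$, then $p$ is dead at $v$;*
3. *every cell in $\mathcal A$ is closed at $v$.*

Clause 2 does not require dead places to have been reported, which is why delay causes no difficulty. The invariant identifies the enabled cells.

**Lemma 3.7 (Enabled cells are components).** *After any run of $[\![N]\!]$, every $C\in\mathcal A$ with ${}^\circ C\subseteq b$ is an initial cell of $T^v$.*

In Example 3.4 we have $v=\{d\}$ and $T^v=\{k\}$. Whatever negative rules fire next, $\{k\}$ is the only cell that can become enabled.

The main theorem now expresses that components are disjoint.

**Theorem 3.8 (Main theorem).** *If two rules $r,r'$ are enabled at a reachable state of $[\![N]\!]$, then ${}^\bullet r={}^\bullet r'$ or ${}^\bullet r\cap{}^\bullet r'=\emptyset$. Moreover, if $C,C'\in\mathcal A$ and the sets ${}^\circ C,{}^\circ C'$ are contained in $b$ and intersect, then $C=C'$.*

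The first sentence is [5, Theorem 3.12]. The second also prevents a negative rule from releasing a new alternative with the same preset as an enabled positive rule. This is needed to exclude asymmetric confusion.

**Corollary 3.9.** *The net $[\![N]\!]$ and its flattening are confusion-free. In their reachable states, no regular place holds two tokens, and $p$ and $\overline p$ are never both marked.*

## 4. S-Cells vs Branching Cells

In this section $m={}^\circ N$, as the comparison with event structures requires.

### 4.1. The runs of the encoding

The *trace* of a run is the list of the transactions of its positive rules. The net $[\![N]\!]$ and its flattening have the same traces. Lemma 3.7 restricts what a trace can be, and it turns out that there is no other restriction.

**Theorem 4.1 (Traces).** *The empty list is a trace. A list $\theta_1,\dots,\theta_n,\theta$ is a trace if and only if $\theta_1,\dots,\theta_n$ is a trace and $\theta$ is a transaction of an initial cell of $T^v$, where $v=\theta_1\cup\dots\cup\theta_n$.*

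### 4.2. Relation with AB's decompositions

The set $T$, with causality and conflict, is a prime event structure. Its configurations and futures are those defined above. We recall the notions of [1].

Transitions $t,u$ are in *minimal conflict* if $(t,u)$ is the only conflicting pair $(t',u')$ with $t'\preceq t$ and $u'\preceq u$. Such transitions are rivals. Minimal conflict is the same whether computed in $T$ or in $T^v$: the causes of members of $T^v$ lie in $v\cup T^v$, and members of $v$ conflict with nothing in that set.

A *stopping prefix* of $T^v$ is a subset $B$ that is closed, within $T^v$, under causes and minimal conflict. Its configurations are its downward closed, conflict-free subsets, that is, the sets $z\subseteq B$ for which $v\cup z$ is a configuration of $N$.

A *valid decomposition* is a list $z_1,\dots,z_n$ in which each $z_i$ is a maximal configuration of a stopping prefix of $T^{z_1\cup\dots\cup z_{i-1}}$. Its union is called *recursively stopped*. It is a *branching-cell decomposition* if each of these prefixes can be chosen minimal among the nonempty ones.

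We call $N$ *tight* if any two rivals are in minimal conflict. The net in the Introduction is tight.

**Theorem 4.2 (Correspondence).**

1. *Every trace is a valid decomposition, so its union is recursively stopped.*
2. *Every maximal configuration of $N$ is the union of a trace.*
3. *If $N$ is tight, the traces are exactly the branching-cell decompositions, and every recursively stopped configuration is the union of a trace.*

Item 1 is the first half of [5, Theorem 4.5]. The second half of that theorem asserts that, for every net, every valid decomposition is a trace. This fails even for branching-cell decompositions.

**Example 4.3.** Take $a:\{1,2\}\to3$, $c:2\to4$ and $d:\{1,4\}\to5$. Up to names, this is the first cell of [5, Fig. 16(a)]. The rivals $a$ and $d$ are not in minimal conflict, because $a$ already conflicts with the cause $c$ of $d$. Hence $\{a,c\}$ is a minimal nonempty stopping prefix, and $\{c\}$ is recursively stopped. However, the only cell of $T$ is $\{a,c,d\}$, and its transactions are $\{a\}$ and $\{c,d\}$. No trace has union $\{c\}$.

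## 5. Conclusion and Future Work

The encoding of BMM is confusion-free because, whenever one of its statically computed cells is enabled, that cell is an initial component of the current future. This can be checked one cell at a time, without comparing the ways in which cells were released. The same view shows where s-cells and AB's cells differ: the former are closed under all rivalries, and the latter only under minimal conflicts.

Like [5], we have treated finite nets only. The invariant makes sense for infinite unfoldings as well. Extending the construction to them would require control over the recursion in Definition 3.2 and over the propagation of negative tokens in Appendix B.

## References

[1] S. Abbes and A. Benveniste. True-concurrency probabilistic models: Branching cells and distributed probabilities for event structures. *Information and Computation*, 204(2):231–274, 2006.

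[2] N. Almutairi. *Probabilistic Communication Structured Acyclic Nets*. PhD thesis, Newcastle University, 2024.

[3] A. Asperti and N. Busi. Mobile Petri nets. *Mathematical Structures in Computer Science*, 19(6):1265–1278, 2009.

[4] P. Baldan, R. Bruni, A. Corradini, F. Gadducci, H. Melgratti, and U. Montanari. Event structures for Petri nets with persistence. *Logical Methods in Computer Science*, 14(3), 2018. arXiv:1802.03726.

[5] R. Bruni, H. Melgratti, and U. Montanari. Concurrency and probability: Removing confusion, compositionally. *Logical Methods in Computer Science*, 15(4):17:1–17:39, 2019. arXiv:1710.04570. Conference version in *LICS 2018*, pages 195–204.

[6] R. Bruni, H. Melgratti, and U. Montanari. Unifying inference for Bayesian and Petri nets. arXiv:1807.06305, 2018.

[7] F. Crazzolara and G. Winskel. Petri nets with persistence. *Electronic Notes in Theoretical Computer Science*, 121:143–155, 2005.

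[8] N. Ghahremani and J. Bradfield. On probabilistic stable event structures. arXiv:2012.10188, 2020.

[9] S. Haar. Clusters, confusion and unfoldings. *Fundamenta Informaticae*, 47(3–4):259–270, 2001.

[10] J.-P. Katoen and D. Peled. Taming confusion for modeling and implementing probabilistic concurrent systems. In *ESOP 2013*. Springer, 2013.

[11] A. Valmari. Stubborn sets for reduced state space generation. In *Advances in Petri Nets 1990*, LNCS 483, pages 491–515. Springer, 1991.

[12] D. Varacca, H. Völzer, and G. Winskel. Probabilistic event structures and domains. *Theoretical Computer Science*, 358(2–3):173–199, 2006.

## Appendix A. Proofs of results in Section 3

We begin with two auxiliary facts about $N$ alone. In both, $v$ is a configuration.

**Lemma A.1 (Aux.).** *If $U\subseteq T$ and ${}^\circ U\subseteq M(v)$, then $U\subseteq T^v$.*

*Proof.* We argue by induction on $t\in U$ along $\preceq$. Each input $p$ of $t$ either lies in $M(v)$ or is produced by a member of $U$, which is in $T^v$ by induction. In both cases $p$ is neither dead nor consumed by $v$. In the first case this is (D2) and the definition of $M(v)$. In the second, it holds because the only producer of $p$ is neither dead nor in the downward closed set $v$.

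As no input of $t$ is consumed by $v$, the transition $t$ is not in $v$ and has no rival in $v$. As no input of $t$ is dead, no transition strictly below $t$ has a rival in $v$. So $t\in T^v$. ∎

**Lemma A.2 (Aux.).** *Let ${}^\circ C\subseteq M(v)$ and $\theta:C$. Then $w=v\cup\theta$ is a configuration, the sets $M(v)\setminus{}^\circ C$ and $\theta^\circ$ are disjoint subsets of $M(w)$, and every member of $C\setminus\theta$ is dead at $w$.*

*Proof.* By Lemma A.1, no member of $\theta$ is in $v$ or has a rival in $v$. Also ${}^\bullet\theta\subseteq{}^\circ C\cup\theta^\bullet\subseteq{}^\circ N\cup w^\bullet$. So $w$ is a configuration.

Since producers are unique, $\theta^\bullet$ is disjoint from ${}^\circ N\cup v^\bullet$, which contains both $M(v)$ and ${}^\bullet v$. Hence $\theta^\circ\subseteq M(w)\setminus M(v)$, and $\theta$ consumes no place of $M(v)\setminus{}^\circ C$.

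Given $t\in C\setminus\theta$, choose $u\preceq t$ minimal in $C\setminus\theta$. Then ${}^\bullet u\subseteq{}^\circ C\cup\theta^\bullet$. Since $\theta$ is maximal, $u$ must have a rival in $\theta$. So $t$ is dead at $w$. ∎

**Proof of Lemma 3.6.** We use induction on the run. Initially, clause 1 holds because $m\subseteq{}^\circ N$, clause 2 is vacuous, and clause 3 holds because rivals lie in the same cell of $T$. In the inductive step, (D1) lets us check clauses 2 and 3 only for the new tokens and the new cells.

- *The rule $t_{\theta,C}$ fires.* Then ${}^\circ C\subseteq M(v)$ by clause 1, and Lemma A.2 gives clause 1 for $v\cup\theta$. By equation (1), the new negative tokens concern outputs of $C\setminus\theta$. These are dead at $v\cup\theta$ by Lemma A.2 and (D1). No cell is released.

- *The rule $t_{p,C}$ fires.* Neither $v$ nor the regular tokens change. By clause 2, $p$ is dead. So the transitions of $C\setminus(C\ominus p)$ and their outputs are dead, which gives clause 2 by equation (1). For clause 3, let $D\in\mathrm{bc}(C\ominus p)$, let $u$ be a rival of a member of $D$, and suppose $u$ is not dead. Then $u\in C$, because $C$ is closed. Next, $u\in C\ominus p$, because only dead transitions were deleted. Finally $u\in D$, because rivals in $C\ominus p$ lie in the same cell. ∎

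**Proof of Lemma 3.7.** By clause 1 we have ${}^\circ C\subseteq M(v)$, so $C\subseteq T^v$ by Lemma A.1. Since $C$ is strongly connected, it suffices to show that $u\in C$ whenever $u\in T^v$ and $u\rightsquigarrow t\in C$.

If $u$ and $t$ share an input, this follows from clause 3. Otherwise $u$ produces an input $p$ of $t$. Since $u\notin v$, we have $p\notin M(v)$, and so $p\notin{}^\circ C$. Thus $p$ is produced in $C$, and its only producer is $u$. ∎

**Proof of Theorem 3.8.** Let $C,C'$ be as in the second sentence. By Lemma 3.7, both are cells of $T^v$. Some member of $C$ shares an input with some member of $C'$, so $C=C'$.

This also proves the first sentence for two positive rules. The preset of a negative rule is a single persistent place, so it can only meet the preset of a negative rule, and then the two are equal. ∎

**Proof of Corollary 3.9.** The claims about tokens follow from clauses 1 and 2 of Lemma 3.6 and from (D2). For confusion, let $r,r',s$ be as in Section 2.3.

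In the symmetric case, Theorem 3.8 gives ${}^\bullet r={}^\bullet s={}^\bullet r'$. So $r$ and $r'$ compete, a contradiction.

In the asymmetric case, $r'$ is a positive rule of a cell $C$ released before $r$ fires. It is still enabled afterwards, since it does not compete with $r$. At that point $s$ is enabled and competes with $r'$, so by Theorem 3.8 it is a positive rule of the same cell $C$. Hence $s$ was already present, with its preset ${}^\circ C$ marked, before $r$ fired. This is again a contradiction.

Flattening preserves enabled rules, firings and regular inputs, so the same conclusions hold for the flat net. ∎

## Appendix B. Proofs of results in Section 4

Consider a run with data $v,\mathcal A,b$. We say that $U\subseteq T$ *covers* the run if

- (a) $T^v\subseteq U$,
- (b) $\mathrm{bc}(U)\subseteq\mathcal A$, and
- (c) for each $q\in{}^\circ U$, either $q\in b$ or $\overline q\in b$.

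**Lemma B.1 (Aux.).** *Suppose that $U$ covers a run, and extend the run by a rule of a cell $C\in\mathrm{bc}(U)$. Put $X=\emptyset$ if the rule is positive, and $X=C\ominus p$ if it is $t_{p,C}$. Then $U'=(U\setminus C)\cup X$ covers the extended run.*

*Proof.* (a) The future can only shrink. After the firing, each member of $C\setminus X$ is executed or dead. For a positive rule this is Lemma A.2, and for a negative rule it follows from Lemma 3.6(2) and (D1).

(b) Every cycle in $U$ stays within one cell, so $\mathrm{bc}(U')=(\mathrm{bc}(U)\setminus\{C\})\cup\mathrm{bc}(X)$. All these cells have been released.

(c) Note that $C$ and $U\setminus C$ have no common input. Let $q\in{}^\circ U'$. If $q\in{}^\circ U$, the token in $q$ or $\overline q$ is still there. Indeed, only a positive rule removes tokens, it removes them from ${}^\circ C$, and in that case $U'=U\setminus C$.

Otherwise $q$ is produced by $C\setminus X$. By its definition, $X$ consumes no such place. So $q$ is consumed by $U\setminus C$, hence not by $C$, and $q\in C^\circ$. A positive rule of $C$ marks $q$ or $\overline q$, and $t_{p,C}$ marks $\overline q$ by equation (1). ∎

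**Proof of Theorem 4.1.** The "only if" part is Lemma 3.7. For the converse, call a run *settled* if its future $T^v$ covers it. The empty run is settled, since $m={}^\circ N$. We show that a settled run extends to a settled run whose trace has one more entry $\theta$, for any transaction $\theta$ of any initial cell $C$ of $T^v$. By induction and the "only if" part, every trace is then the trace of a settled run, and the theorem follows.

By (b), $C$ has been released. Since $C$ is initial, ${}^\circ C\subseteq{}^\circ(T^v)$. These places are not dead, so they are marked by (c) and Lemma 3.6(2). Fire $t_{\theta,C}$. By Lemma B.1, some set $U$ covers the new run.

While some $p\in{}^\circ U$ has $\overline p\in b$, fire $t_{p,D}$, where $D$ is the cell of $U$ that consumes $p$. This rule is present by (b). Each time, Lemma B.1 replaces $U$ by a strictly smaller cover, so the process stops. At that point ${}^\circ U\subseteq M(v\cup\theta)$, by (c) and Lemma 3.6(1). Lemma A.1 and (a) give $U=T^{v\cup\theta}$, so the run is settled. ∎

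**Proof of Theorem 4.2.** Call $B\subseteq T^v$ *sealed* if no arc enters it from $T^v\setminus B$. The minimal nonempty sealed sets are the initial cells. A causal path between two members of $T^v$ has all its transitions in $T^v$, by (D1) and the downward closure of $v$. Hence $B$ is sealed exactly when it is closed, within $T^v$, under causes and rivals. So every sealed set is a stopping prefix, and the converse holds if $N$ is tight.

Let $C$ be an initial cell of $T^v$. The producer of a place in ${}^\circ C$, if there is one, is neither dead nor in $T^v$, so it lies in $v$. The other inputs of $C$ are produced in $C$, and no member of $C$ has a rival in $v$. Therefore $z\subseteq C$ is executable from ${}^\circ C$ exactly when $v\cup z$ is a configuration. So the transactions of $C$ are its maximal configurations. With Theorem 4.1, this proves item 1 and the first half of item 3.

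The rest follows from a claim: *if $v$ is the union of a trace, $B$ is sealed in $T^v$, and $z$ is a maximal configuration of $B$, then $v\cup z$ is the union of a trace.*

We prove it by induction on $|B|$, the case $B=\emptyset$ being trivial. Choose an initial cell $C\subseteq B$ and put $\theta=z\cap C$, which is a configuration of $C$. Let $\theta'\supseteq\theta$ be any configuration of $C$. No member of $z\setminus C$ has a rival in $C$, so $v\cup z\cup\theta'$ is a configuration. Maximality of $z$ gives $\theta'=\theta$. Thus $\theta:C$, and $v\cup\theta$ is the union of a trace by Theorem 4.1.

The set $B\cap T^{v\cup\theta}$ is sealed in $T^{v\cup\theta}$, and it is smaller than $B$ because transactions are nonempty. It has $z\setminus\theta$ as a configuration. This configuration is maximal, since adding $\theta$ to a larger one would contradict the maximality of $z$. The induction hypothesis now proves the claim.

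Item 2 is the claim for $v=\emptyset$ and $B=T$. If $N$ is tight, the claim applies to each step of a valid decomposition in turn, which completes item 3. ∎
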